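\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GL}{GL}
\newcommand{\K}{\mathbf{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A counting proof of the characterisation of edge-affine $2$-arc-transitive covers of $\K_{2^n,2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hawtin, Praeger and Zhou characterised the edge-affine $2$-arc-transitive normal covers of $\K_{2^n,2^n}$ in terms of mixed dihedral groups. We give a short, self-contained proof of their theorem. Each side of their equivalence supplies a normal subgroup whose order is the number of edges of the graph, and a single argument recovers both sides from this count.

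We also reprove their theorem on an explicit family of such covers. The original proof that the associated Cayley graphs are normal uses the classification of finite simple groups and a computer calculation. Ours uses one property of closed walks of length eight.

\bigskip
\noindent{\bf Key words:} $2$-arc-transitive, normal cover, line graph, mixed dihedral group, normal Cayley graph\\
\noindent{\bf 2020 Mathematics subject classification:} 05C25, 20B25
\end{abstract}

\section{Introduction}

Throughout, a graph $\Sigma$ is finite, simple, undirected and connected, and $V(\Sigma)$ and $E(\Sigma)$ are its sets of vertices and edges. A \emph{$2$-arc} is a triple $(a,w,b)$ in which $a$ and $b$ are different neighbours of $w$. If $G\leq\Aut(\Sigma)$ has a single orbit on these triples, then $\Sigma$ is \emph{$(G,2)$-arc-transitive}. For $N\lhd G$, the \emph{normal quotient} $\Sigma_N$ has the $N$-orbits on $V(\Sigma)$ as its vertices, two distinct orbits being adjacent when some edge of $\Sigma$ joins them. When $G$ is vertex-transitive and passing to $\Sigma_N$ preserves the valency, $\Sigma$ is an \emph{$N$-normal cover} of $\Sigma_N$.

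Li~\cite{Li} showed that the $2$-arc-transitive graphs of prime power order are normal covers of graphs from a short list, which includes the complete bipartite graphs $\K_{2^n,2^n}$. This led him to the first of the problems below. The second is due to Chen, Jin and Li.

\begin{prob}[\cite{Li}]\label{p:Li}
Find constructions, and a characterisation, for the normal covers of prime power order of the graphs in this list.
\end{prob}

\begin{prob}[{\cite[Question~1.2]{CJL}}]\label{p:CJL}
Can a normal Cayley graph be $2$-distance-transitive without being either distance-transitive or $2$-arc-transitive?
\end{prob}

Huang, Feng and Zhou~\cite{HFZ} gave a positive answer to Problem~\ref{p:CJL}, using groups of order $p^3$ with $p$ an odd prime. Hawtin, Praeger and Zhou~\cite{HPZ} then addressed Problem~\ref{p:Li} for $\K_{2^n,2^n}$. Their main theorem characterises the `edge-affine' covers, and they applied it to a family of $2$-groups which gives examples for both problems. The sequels \cite{HPZ2,HPZ3} build on this theorem, and we know of no proof of it other than the original one. The purpose of this paper is to give a simpler proof, and to do the same for the application.

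\subsection{Statement of main results}

All definitions in this subsection are taken from~\cite{HPZ}. We write $H'$ for the derived subgroup of a group $H$.

\begin{defi}\label{d:mixed}
A finite group $H$ is an \emph{$n$-dimensional mixed dihedral group relative to $X$ and $Y$} if it is generated by subgroups $X$ and $Y$, both isomorphic to $C_2^n$, and $H/H'\cong C_2^{2n}$. Two graphs are attached to such a group. The first is the Cayley graph
\[
C(H,X,Y)=\Cay(H,S),\qquad\text{where } S=(X\cup Y)\setminus\{1\}.
\]
The second, $\Sigma(H,X,Y)$, has the right cosets of $X$ and of $Y$ as its vertices, and its edges are the pairs $\{Xh,Yk\}$ with $Xh\cap Yk\ne\emptyset$.
\end{defi}

\begin{defi}\label{d:affine}
For $L\leq\Aut(\K_{2^n,2^n})$, we call $\K_{2^n,2^n}$ \emph{$L$-edge-affine} if some normal subgroup of $L$ isomorphic to $C_2^{2n}$ is regular on the edges and is not transitive on the vertices.
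\end{defi}

The main theorem of Hawtin, Praeger and Zhou \cite[Theorem~1.6]{HPZ} is the equivalence of (a) and (b) below. We add the numerical condition (c), through which our proof passes.

\begin{thm}\label{t:main}
For a graph $\Sigma$, groups $N\lhd G\leq\Aut(\Sigma)$ and an integer $n\geq2$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Sigma$ is $(G,2)$-arc-transitive and is an $N$-normal cover of $\K_{2^n,2^n}$, and this quotient is $G/N$-edge-affine.
\item[\rm(b)] There is an $n$-dimensional mixed dihedral group $H\unlhd G$, relative to some $X$ and $Y$, such that $H'=N$, the line graph $\LL(\Sigma)$ is $C(H,X,Y)$, and $G$ is transitive on the edges of $\LL(\Sigma)$.
\item[\rm(c)] $\Sigma$ is regular of valency $2^n$, $G$ is transitive on the edges of $\LL(\Sigma)$, and there is a subgroup $H$ with $N\leq H\unlhd G$ such that
\[
H/N\cong C_2^{2n}\qquad\text{and}\qquad |H|=|E(\Sigma)|.
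\]
\end{enumerate}
Moreover, if $H$ is as in {\rm(b)} or {\rm(c)}, then $\Sigma_N$ is $H/N$-edge-affine.
\end{thm}

When (b) is the hypothesis we use only an abstract isomorphism $\LL(\Sigma)\cong C(H,X,Y)$. When it is the conclusion we obtain an isomorphism under which $H$ acts by right multiplication. So the theorem holds for either reading of the word `is' in~(b).

\begin{rem}\label{r:compare}
The proof in \cite{HPZ} treats the two implications separately. From (b) to (a), it determines the clique graph of $C(H,X,Y)$, the line graph of that clique graph, and the action on them of the normaliser of $H$ \cite[Lemmas~4.1 and~4.2]{HPZ}. From (a) to (b), it passes to a second quotient $\Sigma_{H'}$, using the theory of locally primitive graphs from~\cite{GLP}, and identifies that quotient by classifying the graphs with an abelian edge-transitive group \cite[Lemmas~2.2 and~2.4]{HPZ}.

We avoid these steps. Each of (a) and (b) gives (c) in a few lines. Under (c), the group $H$ is too large to be semiregular on vertices, and this forces it to be regular on edges. It is then generated by two vertex stabilisers $X$ and $Y$, and a comparison of orders gives $H/N=H/H'\cong X\times Y$. Both (a) and (b) can be read off from this.

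The individual tools are familiar. Lemma~\ref{l:cover}, and the passage from `not semiregular' to `locally transitive', are standard in the theory of normal quotients; see \cite{Praeger,GLP}. Recognising a Cayley graph from a regular action goes back to Sabidussi~\cite{Sab} and is applied to $\LL(\Sigma)$ in~\cite{HPZ}. The use of an involution to reverse an edge of $\LL(\Sigma)$ comes from \cite[Lemma~4.2(4)]{HPZ}. Our contribution is condition (c) and the resulting single argument.
\end{rem}

The application concerns the following groups.

\begin{defi}\label{d:family}
For $n\geq2$, the group $\HH(n)$ has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and defining relations
\[
x_i^2=y_i^2=[x_i,x_j]=[y_i,y_j]=[x_i,y_j]^2=[[x_i,y_j],x_k]=[[x_i,y_j],y_k]=1
\]
for all $i,j,k$. Its subgroups $X$, $Y$ and $N$ are generated by the $x_i$, by the $y_j$ and by the $[x_i,y_j]$, respectively.
\end{defi}

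\begin{thm}[{\cite[Theorem~1.8]{HPZ}}]\label{t:family}
Take $H=\HH(n)$, $X$, $Y$ and $N$ from Definition~{\rm\ref{d:family}}.
\begin{enumerate}
\item[\rm(1)] $H$ is mixed dihedral of dimension $n$ relative to $X$ and $Y$, and $H'=N\cong C_2^{n^2}$.
\item[\rm(2)] $\Sigma(H,X,Y)$ is a $2$-arc-transitive graph with $2^{n^2+n+1}$ vertices. It is an $N$-normal cover of $\K_{2^n,2^n}$, and this quotient is $H/N$-edge-affine.
\item[\rm(3)] $C(H,X,Y)$ is a normal Cayley graph. It is $2$-geodesic-transitive and $2$-distance-transitive, but not distance-transitive and not $2$-arc-transitive.
\end{enumerate}
\end{thm}

\begin{rem}
The hard part of Theorem~\ref{t:family} is normality. In \cite{HPZ} it rests on the classification of $2$-transitive groups of $2$-power degree, on lower bounds for degrees of representations, and on Magma for $n\leq3$. The later criterion \cite[Theorem~1.1]{HPZ3} does not cover these groups. We show directly that a graph automorphism fixing $1$ is a group automorphism. Short cycles have been used for this purpose in other Cayley graphs, for example by Feng~\cite{Feng}.

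The number of vertices in (2) agrees with \cite[Lemma~5.6]{HPZ}; the exponent $n^2+n-1$ printed in \cite[Theorem~1.8]{HPZ} is a misprint. The separate result \cite[Theorem~1.4]{HPZ}, which motivates the edge-affine hypothesis, is neither used nor reproved here.
\end{rem}

Section~\ref{s:prelim} contains notation and two small lemmas. Theorem~\ref{t:main} is proved in Section~\ref{s:char}, and Theorem~\ref{t:family} in Section~\ref{s:family}. None of the proofs depends on a result from the papers cited.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation for graphs and groups}

From now on $n\geq2$ and $q=2^n$. Groups act on the right, $H_w$ is the stabiliser of $w$ in $H$, and $X^\#=X\setminus\{1\}$. An action is \emph{semiregular} if all stabilisers are trivial, and \emph{regular} if it is also transitive.

The set of neighbours of a vertex $w$ of $\Sigma$ is $\Sigma(w)$. A \emph{$2$-path} is an unordered pair of distinct edges with a common vertex, so it corresponds to a $2$-arc together with its reverse. The \emph{line graph} $\LL(\Sigma)$ has the edges of $\Sigma$ as its vertices and the $2$-paths of $\Sigma$ as its edges. A vertex-transitive graph is \emph{$2$-geodesic-transitive} if its automorphism group is transitive on the $2$-arcs with non-adjacent ends. A graph is \emph{distance-transitive} if, for every $i$, its automorphism group is transitive on the ordered pairs of vertices at distance $i$. A non-complete graph is \emph{$2$-distance-transitive} if this holds for $i\leq2$.

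For an inverse-closed subset $S$ of $H^\#$, the Cayley graph $\Cay(H,S)$ has vertex set $H$ and edges $\{h,sh\}$ with $h\in H$ and $s\in S$. It is connected precisely when $S$ generates $H$. It admits $H$, acting by right multiplication, and also the group $\Aut(H,S)$ of automorphisms of $H$ that preserve $S$. It is \emph{normal} if $H$ is normal in its full automorphism group.

\subsection{Two small lemmas}

\begin{lem}\label{l:local}
Let $H$ be an $n$-dimensional mixed dihedral group relative to $X$ and $Y$. In $C(H,X,Y)$, the neighbourhood of $1$ consists of two disjoint cliques $X^\#$ and $Y^\#$ with no edge between them. Hence the valency is $2(q-1)$, and no clique has more than $q$ vertices.
\end{lem}

\begin{proof}
Since $H=XYH'$, we have $|XY|\geq|H/H'|=q^2$, and so $X\cap Y=1$. Thus $xy^{-1}\notin X\cup Y$ for $x\in X^\#$ and $y\in Y^\#$. The last sentence follows by vertex-transitivity.
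\end{proof}

\begin{lem}\label{l:cover}
Let $N\lhd G\leq\Aut(\Sigma)$, where $\Sigma$ and $\Sigma_N$ are regular of the same valency. Then $N$ is semiregular on $V(\Sigma)$, and $G/N$ acts faithfully on $\Sigma_N$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $G$ on $V(\Sigma_N)$, and let $w\in V(\Sigma)$. Every $N$-orbit adjacent to $w^N$ contains a neighbour of $w$. As the valencies agree, the neighbours of $w$ lie in distinct $N$-orbits, so $K_w$ fixes each of them. Connectivity gives $K_w=1$. Since $N\leq K$ and the two groups have the same orbits, $K=N$.
\end{proof}

\section{Characterisation}\label{s:char}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that each of (a) and (b) implies (c), and then that (c) implies both.

Assume (a). Then $\Sigma$ has valency $q$ and $G$ is transitive on $2$-paths. By Lemma~\ref{l:cover}, $\Sigma$ has $2q|N|$ vertices, and hence $q^2|N|$ edges. So (c) holds, with $H$ the preimage in $G$ of the normal subgroup $C_2^{2n}$ of $G/N$.

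Assume (b). Then $|E(\Sigma)|=|H|$, and only the valency needs checking. Let $\{u,v\}$ be an edge of $\Sigma$. Its valency in $\LL(\Sigma)$ is $|\Sigma(u)|+|\Sigma(v)|-2$, and the edges at any one vertex form a clique of $\LL(\Sigma)$. By Lemma~\ref{l:local}, the numbers $|\Sigma(u)|$ and $|\Sigma(v)|$ have sum $2q$ and are at most $q$. So both equal $q$, and (c) holds with the same $H$.

Now assume (c).

\medskip\noindent
\emph{Step 1: $H$ is regular on edges.}\quad
Since $|H|=\frac q2|V(\Sigma)|>|V(\Sigma)|$, some $h\in H^\#$ fixes a vertex. By connectivity, $h$ fixes some vertex and moves one of its neighbours. So there is a $2$-path whose two ends lie in one orbit of the stabiliser in $H$ of its middle vertex. As $G$ normalises $H$ and is transitive on $2$-paths, every $2$-path has this property. That is,
\begin{equation}\label{e:local}
H_w\text{ is transitive on }\Sigma(w)\text{ for every }w\in V(\Sigma).
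\end{equation}
By connectivity again, $H$ is transitive on $E(\Sigma)$, and it is regular there because $|H|=|E(\Sigma)|$.

Fix an edge $e=\{u,v\}$. Every edge joins $u^H$ to $v^H$. These two orbits are different, since otherwise \eqref{e:local} would make $H$ transitive on the $2|H|$ ordered pairs of adjacent vertices.

\medskip\noindent
\emph{Step 2: {\rm(b)} holds.}\quad
Put $X=H_u$ and $Y=H_v$. By Step~1, these groups are regular on the edges at $u$ and at $v$ respectively, so $|X|=|Y|=q$. The edges meeting $e^h$ are therefore the $e^{sh}$ with $s\in X\cup Y$, and $h\mapsto e^h$ is an $H$-equivariant isomorphism
\[
\Cay\big(H,(X\cup Y)\setminus\{1\}\big)\longrightarrow\LL(\Sigma).
\]
Since $\LL(\Sigma)$ is connected, $H=\langle X,Y\rangle$. Hence the homomorphism
\begin{equation}\label{e:mu}
X\times Y\longrightarrow H/H',\qquad (x,y)\longmapsto xyH',
\end{equation}
is onto. But $H/N$ is abelian, so $H'\leq N$ and $|H/H'|\geq|H/N|=q^2=|X\times Y|$. Thus $H'=N$ and \eqref{e:mu} is an isomorphism. In particular $X\cong Y\cong C_2^n$, which gives (b).

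\medskip\noindent
\emph{Step 3: {\rm(a)} holds.}\quad
An element $x\in X^\#$ is an involution that fixes $u$ and moves $v$, so it reverses the $2$-arc $(v,u,v^x)$. Since $G$ is transitive on $2$-paths, it is therefore transitive on $2$-arcs, and hence on vertices.

Identify $H/N$ with $X\times Y$ by \eqref{e:mu}. The stabilisers in $H$ of $u^N$ and $v^N$ are $XN$ and $YN$. So the $N$-orbits in $u^H$ correspond to the $q$ cosets $X\times\{y\}$, and those in $v^H$ to the $q$ cosets $\{x\}\times Y$. The edge $e^{xy}$ joins the orbit $X\times\{y\}$ to the orbit $\{x\}\times Y$. Hence $\Sigma_N$ is $\K_{q,q}$, its edges are indexed by the pairs $(x,y)$, and $H/N$ acts on them by translation. So $H/N$ is regular on the edges of $\Sigma_N$ and has two orbits on its vertices. Finally, $\Sigma$ and $\Sigma_N$ both have valency $q$, and $H/N\unlhd G/N\leq\Aut(\Sigma_N)$ by Lemma~\ref{l:cover}. This proves (a) and the last assertion of the theorem.
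\end{proof}

\section{A family of $2$-arc-transitive covers of $\K_{2^n,2^n}$}\label{s:family}

In this section $H=\HH(n)$, $X$, $Y$ and $N$ are as in Definition~\ref{d:family}, $S=X^\#\cup Y^\#$, and $\Gamma=\Cay(H,S)$. We use a matrix form of the tensor model in \cite[Definition~5.1]{HPZ}. Let $M$ be the group of all block matrices
\[
(a,b,C)=\begin{pmatrix}I_n&a&C\\0&1&b\\0&0&I_n\end{pmatrix}
\]
over $\F_2$, where $a$ is a column of length $n$, $b$ is a row of length $n$, and $C$ is an $n\times n$ matrix. Then $|M|=2^{n^2+2n}$, and
\begin{equation}\label{e:mult}
(a,b,C)(a',b',C')=(a+a',\,b+b',\,C+C'+ab'),\qquad (a,b,C)^2=(0,0,ab).
\end{equation}

\begin{lem}\label{l:model}
\begin{enumerate}
\item[\rm(1)] We may identify $H$ with $M$ so that $X$, $Y$ and $N$ consist of the elements $(a,0,0)$, $(0,b,0)$ and $(0,0,C)$, respectively. Also, Theorem~{\rm\ref{t:family}(1)} holds.
\item[\rm(2)] $\Aut(H,S)=(\Aut(X)\times\Aut(Y))\rtimes\langle\delta\rangle\cong\GL_n(2)\wr S_2$, where $\delta$ exchanges $x_i$ and $y_i$ for each $i$.
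\end{enumerate}
\end{lem}

\begin{proof}
(1) The relations show that $N$ is central and elementary abelian of order at most $2^{n^2}$, that $H/N$ is elementary abelian of order at most $2^{2n}$, and hence that $N=H'$. In $M$, the elements $(0,0,C)$ are central and have square $1$, and $[(a,0,0),(0,b,0)]=(0,0,ab)$. Let $e_1,\dots,e_n$ be the standard basis of columns. Then $x_i\mapsto(e_i,0,0)$, $y_j\mapsto(0,e_j^{\mathsf T},0)$ defines a homomorphism $H\to M$, which is onto because the $e_ie_j^{\mathsf T}$ span the $n\times n$ matrices. As $|H|\leq|M|$, it is an isomorphism, and the assertions follow.

(2) Exchanging each $x_i$ with $y_i$ respects the relations, since $[y_i,x_j]=[x_j,y_i]^{-1}$. So $\delta$ is an automorphism. By \eqref{e:mult}, so is $(a,b,C)\mapsto(Pa,bQ,PCQ)$ for all $P,Q\in\GL_n(2)$. Conversely, an element of $\Aut(H,S)$ preserves the pair $\{X,Y\}$ by Lemma~\ref{l:local}, and is determined by its restrictions to $X$ and $Y$.
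\end{proof}

The next lemma is the key to normality.

\begin{lem}\label{l:eight}
Let $s_1,\dots,s_8\in S$ belong alternately to the two subgroups $X$ and $Y$. If $s_1s_2\cdots s_8=1$, then $s_i=s_{i+4}$ for $1\leq i\leq4$.
\end{lem}

\begin{proof}
The hypothesis is preserved by cyclic shifts and by $\delta$, so it is enough to prove that $s_2=s_6$ when $s_2\in Y$. Write $s_{2i-1}=(a_i,0,0)$ and $s_{2i}=(0,b_i,0)$, with all $a_i$ and $b_i$ nonzero. The first coordinate of the product gives $a_1+a_2+a_3+a_4=0$, and then the third gives
\[
a_1b_1+(a_1+a_2)b_2+(a_1+a_2+a_3)b_3=0.
\]
Suppose that $b_1\neq b_3$. Two distinct nonzero vectors over $\F_2$ are independent, so there is a column $z$ with $b_1z=1$ and $b_3z=0$. Multiplying on the right by $z$ gives $a_1+(a_1+a_2)(b_2z)=0$. The left side is $a_1$ or $a_2$, according as $b_2z$ is $0$ or $1$, which is a contradiction.
\end{proof}

\begin{prop}\label{p:normal}
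$\Aut(\Gamma)=H\rtimes\Aut(H,S)$.
\end{prop}

\begin{proof}
Label each edge $\{g,h\}$ of $\Gamma$ by the involution $gh^{-1}=hg^{-1}\in S$. Call a closed walk $g_0,g_1,\dots,g_8=g_0$ \emph{alternating} if its labels belong alternately to $X$ and $Y$. By Lemma~\ref{l:local}, this means that $g_{i-1}$ and $g_{i+1}$ are distinct and non-adjacent for every $i$ modulo $8$. So automorphisms of $\Gamma$ preserve alternating walks. The labels $g_0g_1^{-1},\dots,g_7g_8^{-1}$ have product $1$, so by Lemma~\ref{l:eight} opposite edges of an alternating walk have the same label.

Let $\alpha\in\Aut(\Gamma)$ fix $1$. It suffices to prove that $(sg)^\alpha=s^\alpha g^\alpha$ for all $s\in S$ and $g\in H$, since $S$ generates $H$ and it then follows that $\alpha\in\Aut(H,S)$. By the symmetry $\delta$ we may take $s\in X^\#$. Let
\[
f(g)=(sg)^\alpha(g^\alpha)^{-1}
\]
be the label of the image of the edge $\{g,sg\}$. As $f(1)=s^\alpha$, we must show that $f$ is constant, or equivalently that the subgroup
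\[
T=\{t\in H: f(tg)=f(g)\text{ for all }g\in H\}
\]
is the whole of $H$. Note that $s\in T$, because $g$ and $sg$ determine the same edge $\{g,sg\}$.

Take $x\in X^\#$ and $y,y'\in Y^\#$ with $x=s$ or $y=y'$, and put $t=y'xys$. The first or second coordinate of $t$ is zero, so $t^2=1$ by \eqref{e:mult}. Hence the walk from any $g$ with successive labels $s,y,x,y',s,y,x,y'$ is closed and alternating, and $\{g,sg\}$ and $\{tg,stg\}$ are opposite edges of it. Its image under $\alpha$ is also alternating, so $f(tg)=f(g)$. Thus $t\in T$, and therefore
\[
y'xy\in T\qquad\text{whenever }x=s\text{ or }y=y'.
\]
In particular $T$ contains $(y'sy)(ysy)=y'y$ for all $y,y'\in Y^\#$. Since $|Y|\geq4$, these products cover $Y$. Then $T$ also contains $y(yxy)y=x$ for every $x\in X^\#$, and so $T=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Part (1) was proved in Lemma~\ref{l:model}. Put $A=\Aut(H,S)$ and $G=H\rtimes A$. By Lemma~\ref{l:model}(2), $A$ is transitive on $S$, so $G$ is transitive on the ordered pairs of adjacent vertices of $\Gamma$.

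(2) Let $\Sigma=\Sigma(H,X,Y)$, which has $2|H|/q=2^{n^2+n+1}$ vertices. Since $Xh\cap Yh=\{h\}$, the map $h\mapsto\{Xh,Yh\}$ is a bijection from $H$ to $E(\Sigma)$. The edges given by distinct elements $h$ and $k$ meet exactly when $hk^{-1}\in S$. Thus $\LL(\Sigma)=\Gamma$, and $\Sigma$ is connected. The group $G$ permutes the cosets of $X$ and $Y$ and preserves intersections, so it acts on $\Sigma$. This action induces the given faithful action on $\Gamma$, so $G\leq\Aut(\Sigma)$. Condition (b) of Theorem~\ref{t:main} therefore holds, and part (2) follows from that theorem.

(3) The graph $\Gamma$ is normal by Proposition~\ref{p:normal}. Let $x,x'\in X^\#$ and $y\in Y^\#$. By Lemma~\ref{l:local}, the $2$-arcs with middle vertex $1$ and non-adjacent ends are those of the form $(x,1,y)$ or $(y,1,x)$, and by Lemma~\ref{l:model}(2) they form one $A$-orbit. So $\Gamma$ is $2$-geodesic-transitive and $2$-distance-transitive. It is not $2$-arc-transitive, since for $x\neq x'$ the $2$-arc $(x,1,x')$ has adjacent ends.

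Finally, write $x=(a,0,0)$, $x'=(a',0,0)$ and $y=(0,b,0)$, so that $xyx'=(a+a',b,ab)$. The vertices within distance $2$ of $1$ lie in $XY\cup YX$, and so have the form $(c,d,cd)$ or $(c,d,0)$. As $ab$ is neither $(a+a')b$ nor $0$, the vertex $xyx'$ is at distance $3$ from $1$. By \eqref{e:mult} it has order $2$ if $x=x'$, and order $4$ otherwise. The stabiliser of $1$ in $\Aut(\Gamma)$ is $A$, which preserves orders of elements. Hence $\Gamma$ is not distance-transitive.
\end{proof}

\end{document}
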